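\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{{\cal F}}
\def\D{{\cal D}}
\def\G{{\cal G}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Orthogonal radial wavelets in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge2$ we construct an orthonormal basis of the radial
$L^2$-functions on $\R^d$ which consists of normalized dyadic dilates and
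generalized translates of a single band-limited function. The translation
nodes are lacunary. We then prove that if the nodes are equidistant, or are
the zeros of a Bessel function, such a basis can exist only for $d=3$. This
second result assumes nothing about the wavelet except square integrability.
\end{abstract}

\section{Introduction}

A radial function on $\R^d$ depends on one variable, and one would like to
expand it in a radial wavelet basis with one generator. Dilations preserve
radial symmetry, but translations do not. Their natural substitute is the mean
$T_t$ over spheres of radius $t$, which is the translation of the
Bessel-Kingman hypergroup of index $\alpha=d/2-1$. We thus ask for a radial
function $\psi$ and a set of radii $t$, called nodes, such that the normalized
dyadic dilates of the functions $T_t\psi$ form an orthonormal basis.

Epperson and Frazier \cite{EF} obtained almost orthogonal radial expansions in
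all dimensions, with the zeros of the Bessel function $J_\alpha$ as nodes.
Rauhut and R\"osler \cite[Theorem 5.3]{RR} constructed orthonormal bases for
$d=3$, with nodes $(k-\frac12)\pi$, from a radial multiresolution analysis. They
left the other dimensions open. Langen and R\"osler \cite{LR} carried the
construction over to conjugation-invariant functions of Hermitian matrices,
and remarked that it does not extend to radial functions on $\R^d$ for $d>3$.
Both constructions rest on a periodicity of the relevant Bessel functions. We
know of no earlier orthonormal basis of this form for $d\ge2$, $d\neq3$.

In this paper we show that such bases exist in every dimension, and indeed for
every index $\alpha>-1/2$ (Theorem \ref{exist}). The wavelet can be chosen
real, band-limited, and arbitrarily close to any given real radial
$L^2$-function. The nodes can be selected from $\pi\N$, or from the zeros of
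$J_\alpha$. For frames and Riesz bases on $\R^d$, density results of this kind
are due to Cabrelli and Molter \cite{CM}. Our construction uses the fact that
a component of $\psi$ of very low frequency may be small in $L^2$ and still
dominate $T_t\psi$ for large $t$. Orthogonality is restored after each step by
oscillating corrections, somewhat as in convex integration.

The resulting nodes are very sparse, and we obtain neither a scaling function
nor decay of the wavelet. One would prefer the statement of \cite{RR} itself,
with a full arithmetic progression or all the Bessel zeros as nodes. We prove
that this statement is false for every $d\ge2$ other than $3$, and more
generally for every $\alpha\ge0$ other than $1/2$ (Theorem \ref{rigid}). The
wavelet is an arbitrary $L^2$-function here, and it need not come from a
multiresolution. The proof shows that far from the origin a radial wavelet
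becomes a classical wavelet on $\R$, and that the first correction caused by
the curvature of the spheres forces this wavelet to be of Shannon type. A count
of eigenvalues then excludes the last case. In dimension five the Shannon
system fails by only one function on each scale.

Section 2 fixes the notation and contains two lemmas on Bessel functions. The
bases are constructed in Section 3. Section 4 attaches a classical wavelet to
each radial wavelet with regular nodes, and Section 5 determines the modulus
of its Fourier transform. Section 6 completes the proof of nonexistence and
discusses dimension five.

\section{Radial wavelet systems and the Hankel transform}

We use the notation of \cite{RR}. For $\alpha>-1/2$, the space $L^2(H_\alpha)$
is the $L^2$-space of the measure
$d\omega_\alpha=(2^\alpha\Gamma(\alpha+1))^{-1}r^{2\alpha+1}dr$ on $[0,\infty)$.
With $j_\alpha(z)=\Gamma(\alpha+1)(z/2)^{-\alpha}J_\alpha(z)$, the Hankel
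transform $\widehat f(\lambda)=\int j_\alpha(\lambda r)f(r)\,d\omega_\alpha(r)$
is unitary on this space. The translations $T_t$ and the dilations
$D_af(r)=a^{-\alpha-1}f(r/a)$ satisfy
\[ \widehat{T_tf}(\lambda)=j_\alpha(t\lambda)\widehat f(\lambda),\qquad
\widehat{D_af}=D_{1/a}\widehat f,\qquad D_aT_t=T_{at}D_a. \]
For $\alpha=d/2-1$ the space $L^2(H_\alpha)$ is identified with the radial
subspace of $L^2(\R^d)$, and $T_t$ is the spherical mean.

\begin{defn}
A nonzero $\psi\in L^2(H_\alpha)$ is an orthogonal wavelet with nodes
$\T\subset[0,\infty)$ if the functions $D_{2^j}T_t\psi/\|T_t\psi\|$,
$j\in\Z$, $t\in\T$, form an orthonormal basis of $L^2(H_\alpha)$.
\end{defn}

It is convenient to work in $L^2(0,\infty)$ with Lebesgue measure, whose norm
we denote by $\|\cdot\|$ from now on. Put
\[ u(x)=\sqrt{\pi x/2}\,J_\alpha(x),\qquad u_t(\lambda)=u(t\lambda)\quad(t>0),
\qquad u_0(\lambda)=\lambda^{\alpha+1/2}, \]
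and let $\D f(\lambda)=\sqrt2f(2\lambda)$. Up to a constant,
$f\mapsto u_0\widehat f$ is a unitary map of $L^2(H_\alpha)$ onto
$L^2(0,\infty)$. The norm of $\psi$ is therefore a constant multiple of
$\|g\|_*:=\|u_0g\|$, where $g=\widehat\psi$. Moreover, $\psi$ is an orthogonal
wavelet with nodes $\T$ if and only if
\begin{equation}\label{system}
\{\D^j(u_tg):\ j\in\Z,\ t\in\T\}
\end{equation}
is a complete orthogonal system in $L^2(0,\infty)$. None of these functions
vanishes if $g\ne0$.

Let $\mu=\alpha^2-\frac14$ and $\beta=(2\alpha+1)\pi/4$. We have
$u''=(\mu x^{-2}-1)u$, and hence
\begin{equation}\label{wronski}
(u_tu_s'-u_t'u_s)'=(t^2-s^2)u_tu_s .
\end{equation}
Hankel's expansion \cite[7.21]{Wat} gives, as $x\to\infty$,
\begin{equation}\label{hankel}
\begin{split}
u(x)&=\Bigl(1+\frac{\mu}{4x^2}\Bigr)\cos\Bigl(x-\beta+\frac\mu{2x}\Bigr)+O(x^{-3}),\\
u'(x)&=-\sin\Bigl(x-\beta+\frac\mu{2x}\Bigr)+O(x^{-2}).
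\end{split}
\end{equation}
With $\ell(x)=\min(1,x^{\alpha+1/2})$ we have for all $x>0$
\begin{equation}\label{bounds}
|u(x)|\le C\ell(x),\qquad |u'(x)|\le C(1+x^{-1})\ell(x).
\end{equation}
In particular $\|u_tg\|\le C_t\|g\|_*$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{RL}
2\int_0^\infty u_tu_s\,m\,d\lambda\longrightarrow
\int_0^\infty\cos(h\lambda)\,m(\lambda)\,d\lambda
\qquad(t,s\to\infty,\ t-s\to h)
\end{equation}
for $m\in L^1(0,\infty)$. The following two lemmas are needed only in Section 4.

\begin{lemma}\label{bessel}
Let $s_k\ge1$ and $s_{k+1}-s_k\ge\frac12$. If $f\in L^2(0,\infty)$ is supported
in $[0,X]$, then $\sum_k|\langle f,u_{s_k}\rangle|^2\le C(1+X)\|f\|^2$.
\end{lemma}

\begin{proof}
Put $\phi(t)=\langle f,u_t\rangle$. Plancherel's theorem gives
$\|\phi\|^2=\frac\pi2\|f\|^2$. We have $u'=(\alpha+\frac12)u/x-\widetilde u$,
where $\widetilde u$ is the function $u$ of index $\alpha+1$. Hence
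$\|\phi'\|_{L^2(1,\infty)}\le C(1+X)\|f\|$. Now sum the inequalities
$|\phi(s_k)|^2\le2\int_{s_k}^{s_k+1/2}(|\phi|^2+|\phi\phi'|)\,dt$.
\end{proof}

\begin{lemma}\label{curv}
Suppose that $(1+\lambda)m\in L^1(0,\infty)$, and put
\[ U(R,h)=2\int_0^\infty u_{R+h/2}\,u_{R-h/2}\,m\,d\lambda,\quad
F(h)=\int_0^\infty\cos(h\lambda)\,m\,d\lambda,\quad
\Phi(h)=\int_0^hxF(x)\,dx. \]
As $R\to\infty$ we have $\partial_RU(R,0)\to0$ and, locally uniformly in $h$,
\[ U(R,h)=U(R,0)+F(h)-F(0)+\frac{\mu}{2R^2}\,\Phi(h)+o(R^{-2}). \]
\end{lemma}

\begin{proof}
By \eqref{bounds} we may differentiate once under the integral. Then
\eqref{hankel}, dominated convergence and the Riemann-Lebesgue lemma give
$U\to F$, $\partial_hU\to F'$ and $\partial_RU\to0$, locally uniformly in $h$.
For $t=R+h/2$ and $s=R-h/2$, the differential equation of $u$ yields
\[ \partial_R\partial_h(u_tu_s)=\tfrac12(\partial_t^2-\partial_s^2)(u_tu_s)
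=-\frac{\mu Rh}{(R^2-h^2/4)^2}\,u_tu_s. \]
Integrate this over $[R,R']$, then against $m$, and let $R'\to\infty$. We obtain
\[ \partial_hU(R,h)=F'(h)+\mu h\int_R^\infty\frac{x\,U(x,h)}{(x^2-h^2/4)^2}\,dx
=F'(h)+\frac{\mu hF(h)}{2R^2}+o(R^{-2}). \]
Integration in $h$ finishes the proof.
\end{proof}

\section{Construction of orthogonal radial wavelets}

In this section all functions are real. We fix $\alpha>-1/2$ and a set
$\Omega\subset(0,\infty)$ with bounded gaps, which means that $\Omega$ meets
every subinterval of $(0,\infty)$ of some fixed length. We also fix $b>0$ and put
$I=[b/2,b]$. Let $\G_K$ be the space of $L^2$-functions supported in
$[2^{-K-1}b,b]$, and let $\G=\bigcup_{K\ge0}\G_K$.

For a finite set $\T\subset\Omega$ and $g\in\G$, let $G(g)$ be the vector with
entries
\[ \langle u_sg,\D^j(u_tg)\rangle,\qquad s,t\in\T,\quad
\text{where } j\ge1,\text{ or } j=0 \text{ and } s<t. \]
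We call $j$ the level of the entry. The system \eqref{system} is orthogonal if
and only if $G(g)=0$. For $g\in\G_K$ the entries of level $j>K$ vanish. The
first lemma makes the quadratic map $G$ additive.

\begin{lemma}\label{signs}
Given $\phi_1,\dots,\phi_n\in L^1(0,\infty)$, there is a measurable function
$\varsigma$ with values $\pm1$ such that $\varsigma(2\lambda)=\varsigma(\lambda)$
and $\int\varsigma\phi_i\,d\lambda=0$ for all $i$. For $g,r\in\G$, such a
function can be chosen so that $G(g+\varsigma r)=G(g)+G(r)$.
\end{lemma}

\begin{proof}
By Lyapunov's convexity theorem \cite[Theorem 5.5]{Rud}, some subset of $I$
carries exactly half of the integral over $I$ of each of the functions
$\sum_j2^j\phi_i(2^j\lambda)$. Let $\varsigma=1$ on this set and
$\varsigma=-1$ on the rest of $I$, and extend by dilation. Multiplication by
$\varsigma$ is unitary and commutes with $\D$ and $u_t$, so
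$G(\varsigma r)=G(r)$. The mixed terms in $G(g+\varsigma r)$ are finitely many
integrals of the form $\int\varsigma\phi_i\,d\lambda$.
\end{proof}

We call $\T$ \emph{free} if the following conditions hold.
\begin{itemize}\itemsep=-1pt
\item[(a)] For each $j\ge1$, the numbers $2^{-j}s+t$ with $(s,t)\in\T\times\T$
are distinct.
\item[(b)] The products $u_su_t$, $s<t$, are linearly independent on $I$, and
there is a continuous $\varpi>0$ on $I$ with $\int_Iu_su_t\varpi\,d\lambda=0$
for $s<t$.
\end{itemize}
The empty set is free. Condition (a) implies that for each $j\ge1$ the products
\begin{equation}\label{products}
u(2^{-j}s\lambda)\,u(t\lambda),\qquad s,t\in\T,
\end{equation}
are linearly independent on $I$. Indeed, a linear relation extends to
$(0,\infty)$ by analyticity. By \eqref{hankel}, the largest frequency
$2^{-j}s+t$ occurring in it cannot cancel as $\lambda\to\infty$. For the same
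reason the functions $u_t$ are independent on every interval.

\begin{lemma}\label{correct}
Let $\T$ be free. There are a sequence of points $\tau\to\infty$ in $\Omega$ and
constants $C_K$, independent of $\tau$, with the following properties. Each set
$\T\cup\{\tau\}$ is free. If $G$ is formed with this set, if $g\in\G$, and if $y$
is a vector whose entries of level $j>K$ vanish, then there is $r\in\G_K$ with
\[ G(g+r)=G(g)+y,\qquad \|r\|^2\le C_K|y|. \]
\end{lemma}

\begin{proof}
For $\tau>2\max\T$, condition (a) can fail for $\T\cup\{\tau\}$ only if
$\tau=s+2^j(t'-t)$ with $s,t,t'\in\T$ and $j\ge1$. There are $O(\log R)$ such
points below $R$, so we can choose a sequence $\tau\to\infty$ in $\Omega$ which
avoids them.

Fix $j\ge0$ and consider the products \eqref{products} for $\T\cup\{\tau\}$,
with $s<t$ if $j=0$. We claim that the least eigenvalue of their Gram matrix in
$L^2(I)$ stays bounded below as $\tau\to\infty$. Otherwise, passing to a
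subsequence and to a limit of unit coefficient vectors, we get with $\eps=2^{-j}$
\[ \phi_0+\phi_1\cos(\eps\tau\lambda-\beta)+\phi_2\cos(\tau\lambda-\beta)
+c\cos(\eps\tau\lambda-\beta)\cos(\tau\lambda-\beta)\to0\quad\text{in }L^2(I). \]
Here $\phi_0$ is a combination of the products belonging to $\T$, and $\phi_1$
and $\phi_2$ are combinations of the $u_t$ and the $u_{\eps t}$, $t\in\T$. Not
all coefficients vanish. For $j=0$ the terms with $\phi_1$ and $c$ are absent.
Multiply in turn by $e^{-i(1+\eps)\tau\lambda}$, $e^{-i\tau\lambda}$,
$e^{-i\eps\tau\lambda}$ and $1$, and take weak limits. This gives
$c=\phi_2=\phi_1=\phi_0=0$, contrary to linear independence.

The products are uniformly bounded. After discarding finitely many $\tau$ on
account of the level $0$, we can therefore prescribe their integrals against a
function $\phi\in C(I)$ to be any vector $y$, with $\|\phi\|_\infty\le C|y|$.
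The constant depends on $j$ but not on $\tau$. Since
$\int_Iu_su_\tau\varpi\to0$ for $s\in\T$, a uniformly small change of $\varpi$
gives a weight as in (b) for $\T\cup\{\tau\}$. So this set is free for large
$\tau$, with weights bounded above and below independently of $\tau$.

Now let $y\neq0$. For $1\le j\le K$, choose $\phi$ so that its integrals against
the products \eqref{products} are $2^{j/2}$ times the entries of $y$ of level
$j$. Define $r_j$ on $I\cup2^{-j}I$ by
\[ r_j(\lambda)=|y|^{1/2},\qquad r_j(2^{-j}\lambda)=|y|^{-1/2}\phi(\lambda)
\qquad(\lambda\in I), \]
and let $r_j=0$ elsewhere. Then $G(r_j)$ agrees with $y$ on level $j$, vanishes
on the other positive levels, and is $O(|y|)$ on level $0$. Next choose
$\phi\in C(I)$ whose integrals against the $u_su_t$ are the entries of
$y-\sum_{j\ge1}G(r_j)$ of level $0$. Put
$r_0=(\phi+\|\phi\|_\infty\varpi/\min\varpi)^{1/2}$ on $I$ and $r_0=0$
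elsewhere. Then $\sum_{j=0}^KG(r_j)=y$ and $\|r_j\|^2\le C|y|$. It remains to
add the $r_j$ to $g$ one at a time, with signs from Lemma \ref{signs}.
\end{proof}

For a unit vector $f\in L^2(I)$ and $0<\|g\|_*<\infty$, put
\[ \Delta_f(g,\T)=1-\sum_{j\in\Z}\sum_{t\in\T}
\frac{|\langle f,\D^j(u_tg)\rangle|^2}{\|u_tg\|^2}. \]
If \eqref{system} is orthogonal, this is the squared distance from $f$ to its
span. Each summand is continuous in $g$ for the norm $\|\cdot\|_*$, so
$\Delta_f(\cdot,\T)$ is upper semicontinuous.

\begin{prop}\label{step}
Let $\T$ be free, let $0\neq g\in\G$ satisfy $G(g)=0$, and suppose that
$\Delta=\Delta_f(g,\T)>0$. For every $\eps>0$ there are a free set
$\T'=\T\cup\{\tau\}\subset\Omega$ and $0\ne g'\in\G$ such that $G(g')=0$ for $\T'$ and
\[ \|g'-g\|_*<\eps,\qquad \Delta_f(g',\T')\le\Delta-\Delta^2/2. \]
\end{prop}

\begin{proof}
Let $W$ be the closed span of \eqref{system}. Write $f=f_1+f_2$ with $f_1\in W$
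and $f_2\perp W$. Both parts have compact support in $(0,\infty)$. Since $W$
reduces $\D$, we have
$\langle f_1,\D^jf_1\rangle+\langle f_2,\D^jf_2\rangle=\delta_{j0}$. By Lemma
\ref{signs} we can make $\varsigma f_1$ orthogonal to $W$ and to all $\D^jf_2$,
as these are finitely many conditions. Then $v=f_2+\varsigma f_1$ satisfies
\begin{equation}\label{wander}
v\perp W,\qquad\langle v,\D^jv\rangle=\delta_{j0},\qquad\langle v,f\rangle=\Delta.
\end{equation}
Put
\[ h=Mu_\tau\,\D^Nv. \]
We shall choose $M\ge1$ large, then $N$ large, and finally $\tau$ large in the
sequence of Lemma \ref{correct}. Constants $C$ do not depend on these three
parameters. We have $\|h\|\le CM$ and $\|h\|_*\le CM2^{-N(\alpha+1/2)}$. For
large $N$, the function $g+h$ lies in $\G_K$ with $K$ independent of $\tau$, and
$4\max\supp h<\min\supp g$.

As $\tau\to\infty$, the function $u_\tau(\lambda)^pu_\tau(2^j\lambda)^q$
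converges weak-$*$ to the mean value of $\cos^p(x-\beta)\cos^q(2^jx-\beta)$. For
$p,q\le2$ and $j\ge1$ this is the product of the mean values of the two factors,
except possibly when $(j,p,q)=(1,2,1)$. We use this to estimate $G(g+h)$ for
$\T'$.

The weak limit of $u_t(g+h)$ is $u_tg$ for $t\in\T$, and that of
$u_\tau(g+h)$ is $\frac M2\D^Nv$. An entry of level $j\ge2$ converges to the
corresponding scalar product of the weak limits. This is zero by \eqref{wander}
and $G(g)=0$.

On the levels $0$ and $1$, the position of the supports gives
$G(g+h)=G(g)+G(h)$. The entries of $G(g)$ vanish or tend to zero. The entry
$\langle u_\tau h,\D(u_\tau h)\rangle$ tends to
$\frac14M^2\langle v,\D v\rangle=0$. Each other entry of $G(h)$ involves a node
of $\T$, and so it is at most $CM\|h\|_*$ in modulus.

Apply Lemma \ref{correct} twice, first with $K=1$ to remove the entries of
levels $0$ and $1$, and then to remove the others. We obtain $g'=g+h+r\in\G$ with
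\[ G(g')=0,\qquad\limsup_{\tau\to\infty}\|r\|^2\le CM^22^{-N(\alpha+1/2)}. \]
Thus, for given $M$, we can make $\|r\|\le1$ and $\|g'-g\|_*$ as small as we
like. Here we use $\alpha>-1/2$. By semicontinuity we may assume that
$\Delta_f(g',\T)\le\Delta+\Delta^2/10$. Finally, as $\tau\to\infty$,
\[ \|u_\tau h\|^2\to\tfrac38M^2,\qquad
\langle u_\tau h,\D^Nf\rangle\to\tfrac12M\Delta,\qquad
\|u_\tau g'-u_\tau h\|\le C(\|g\|+1). \]
If $M$ was chosen large enough, then
$|\langle f,\D^{-N}(u_\tau g')\rangle|^2/\|u_\tau g'\|^2>\frac35\Delta^2$ for
large $\tau$, because $\frac14/\frac38>\frac35$. This proves the assertion.
\end{proof}

\begin{thm}\label{exist}
Let $\alpha>-1/2$, and let $\Omega\subset(0,\infty)$ have bounded gaps. Then
$L^2(H_\alpha)$ contains a real band-limited orthogonal wavelet with nodes in
$\Omega$. Such wavelets are dense among the real functions in $L^2(H_\alpha)$.
\end{thm}

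\begin{proof}
Let $g_0\neq0$ be any real $L^2$-function with compact support in $(0,\infty)$.
These functions are dense for $\|\cdot\|_*$. Choose $b$ so that $g_0\in\G$. Let
$\T_0=\emptyset$, and let $B_0$ be a closed $\|\cdot\|_*$-ball about $g_0$, of
arbitrarily small radius and not containing $0$. Let $(f_n)$ be a sequence in
which every member of an orthonormal basis of $L^2(I)$ occurs infinitely often.

The iterates of $\Delta\mapsto\Delta-\Delta^2/2$ tend to $0$ on $[0,1]$.
Starting from $g_{n-1}$ and $\T_{n-1}$, finitely many applications of
Proposition \ref{step} therefore give a free set $\T_n\supset\T_{n-1}$ and
$g_n\in\G$ in the interior of $B_{n-1}$ with $G(g_n)=0$ and
$\Delta_{f_n}(g_n,\T_n)<1/n$. Choose a closed ball $B_n\subset B_{n-1}$ about
$g_n$, of radius at most $1/n$, on which $\Delta_{f_n}(\cdot,\T_n)<1/n$.

The $g_n$ converge to some $g\in\bigcap B_n$, which is nonzero and supported in
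$[0,b]$. Put $\T=\bigcup\T_n$. Since $u_tg_n\to u_tg$ in $L^2$ for each $t$, the
system \eqref{system} is orthogonal. Its closed span has squared distance less
than $1/n$ from $f_n$, so it contains $L^2(I)$. Being invariant under
$\D^{\pm1}$, it is all of $L^2(0,\infty)$.
\end{proof}

\begin{corollary}
For every $d\ge2$ there are a real, radial, band-limited function
$\psi\in L^2(\R^d)$ and nodes $t_k\in\pi\N$ such that the normalized functions
$(T_{t_k}\psi)(2^jx)$, $j\in\Z$, $k\in\N$, form an orthonormal basis of the
radial subspace of $L^2(\R^d)$.
\end{corollary}

\section{Regular nodes and classical wavelets}

\begin{defn}
A sequence $0\le t_1<t_2<\cdots$ is regular if $t_k^2=Q(k)+o(1/k)$ for some
polynomial $Q$ of degree two.
\end{defn}

Arithmetic progressions are regular. By McMahon's expansion \cite[15.53]{Wat}, so
are the positive zeros of $J_\nu$ and of $J_\nu'$ for each $\nu\ge0$. Regularity
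is preserved by rescaling, and by adding or removing finitely many points.

Throughout Sections 4 and 5 we assume that $\alpha\ge0$, that $\mu\neq0$, and
that $\psi$ is a possibly complex orthogonal wavelet with regular nodes. After a
dilation we have
\begin{equation}\label{nodes}
t_k=\kappa_k+\gamma/\kappa_k+o(k^{-2}),\qquad\kappa_k=k+\kappa,
\end{equation}
with real constants $\kappa$ and $\gamma$. We extend $g=\widehat\psi$ to an even
function on $\R$, and put
\[ \rho_k=u_{t_k},\qquad w=|g|^2,\qquad w_j(\lambda)=g(\lambda)\ol{g(2^j\lambda)},
\qquad\Lambda_j=\Z+(1-2^j)\kappa\qquad(j\ge0). \]
Let $F_j$ and $\Phi_j$ be the functions of Lemma \ref{curv} for $m=w_j$. The
Fourier transform on $\R$ is $\F f(\lambda)=\int f(x)e^{-i\lambda x}dx$.

\begin{prop}\label{classical}
We have $(1+\lambda)w\in L^1(0,\infty)$. If $\psi$ is normalized by
$\int_0^\infty w\,d\lambda=\pi$, then $\F\Psi(\lambda)=e^{-i\kappa\lambda}g(\lambda)$
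defines a function $\Psi$ for which the
$\Psi_{j,n}(x)=2^{-j/2}\Psi(2^{-j}x-n)$, $j,n\in\Z$, form an orthonormal basis
of $L^2(\R)$.
\end{prop}

\begin{proof}
\emph{Integrability.} Put $M(t)=\int_0^\infty\ell(t\lambda)^2w\,d\lambda<\infty$.
Let $t\in[t_k,t_{k+1}]$ be large. Orthogonality gives
$\|\rho_kg\|\le\|(\rho_{k+1}-\rho_k)g\|$. By \eqref{bounds}, both
$|\rho_{k+1}-\rho_k|$ and $|u_t-\rho_k|$ are at most
$C\min(1,\lambda+1/t)\,\ell(t\lambda)$. Hence for every $\eps>0$
\[ \|u_tg\|^2\le C(\eps+1/t)^2M(t)+C\int_\eps^\infty w\,d\lambda. \]
Average over $t\in[R,2R]$. The left side becomes at least $cM(R)$, with $c>0$
independent of $R$, and $M(2R)\le CM(R)$. Taking $\eps$ small, we see that $M$
is bounded. So $w\in L^1$, and $\lambda w\in L^1$ because $2\alpha+1\ge1$.

\emph{Orthonormality.} Let $j\ge0$, $h\in\Lambda_j$ and $(j,h)\ne(0,0)$. Let
$k,l\to\infty$ with $\kappa_k-2^j\kappa_l=h$. Since $\rho_kg\perp\D^j(\rho_lg)$,
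\eqref{RL} gives
\begin{equation}\label{Fzero}
F_j(h)=0.
\end{equation}
As $w_j$ is even, this says that the $\Psi_{j,n}$ are orthonormal. Bessel's
inequality, applied to functions whose Fourier transform is the indicator of a
short interval, yields the standard bound $\sum_jw(2^j\lambda)\le1$ a.e.\
\cite{CS}. Also $N_k:=\|\rho_kg\|^2\to\pi/2$.

\emph{Completeness.} Fix a real $\phi\in C_c^\infty(0,\infty)$ and $y\in\R$.
Define $f$ by $\F f(\lambda)=e^{-iy\lambda}\phi(|\lambda|)$. We let
$x=2^N+y\to\infty$ in Parseval's equation
\begin{equation}\label{parseval}
\|u_x\phi\|^2=\sum_{j,k}N_k^{-1}|\langle u_x\phi,\D^j(\rho_kg)\rangle|^2 .
\end{equation}
The left side tends to $\frac\pi2\|f\|^2_{L^2(\R)}$. For fixed $k$, the terms on
the right tend to zero and are dominated by
$C\|\D^j(\rho_kg)\|^2_{L^2(\supp\phi)}$, which is summable in $j$. So we may omit
finitely many $k$. By Lemma \ref{bessel}, the remaining sum over $k$ is at most
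$C(1+2^j)\int\phi^2w(2^j\lambda)\,d\lambda$. This is summable in $j$, and we may
therefore pass to the limit for each $j$ separately.

The scalar products for a fixed $j$ are $\int u_xu_{2^jt_k}m\,d\lambda$, where
$m=2^{j/2}\phi\,\ol{g(2^j\cdot)}$. By Lemma \ref{bessel}, their $l^2$-norm is at
most $C_j\|m\|$, uniformly in $x$. In finding the limit of this norm we may thus
assume $m$ smooth. Then \eqref{wronski} and integration by parts bound them by
$C/(1+|x-2^jt_k|)$. Put $k=2^{N-j}+n$. By \eqref{RL} and dominated convergence,
the sum of their squared moduli tends to
\[ \sum_{n\in\Z}\Bigl|\frac12\int_0^\infty
\cos\bigl((y-2^j(n+\kappa))\lambda\bigr)m\,d\lambda\Bigr|^2
=\frac{\pi^2}4\sum_{n\in\Z}|\langle f,\Psi_{j,n}\rangle|^2. \]
The weights $N_k^{-1}$ contribute the factor $2/\pi$. Thus \eqref{parseval}
becomes $\|f\|^2_{L^2(\R)}=\sum|\langle f,\Psi_{j,n}\rangle|^2$. The functions
$f$ considered span a dense subspace of $L^2(\R)$, so the $\Psi_{j,n}$ are
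complete.
\end{proof}

We keep this normalization. Orthonormality of the translates of $\Psi$ and the
characterization of wavelets by Gripenberg and Wang
\cite[Ch.~7, Theorem 1.1]{HW} give, for a.e.\ $\lambda$ and all odd $q$,
\begin{equation}\label{GW}
\begin{gathered}
\sum_{n\in\Z}w(\lambda+2\pi n)=1,\qquad\sum_{j\in\Z}w(2^j\lambda)=1,\\
\sum_{j\ge0}\F\Psi(2^j\lambda)\,\ol{\F\Psi(2^j(\lambda+2\pi q))}=0 .
\end{gathered}
\end{equation}
The next order in Lemma \ref{curv} imposes further conditions. To state them,
write $\lambda_n=\theta+2\pi n$ and define
\[ S_j^q(\theta)=\sum_{n\in\Z}e^{-2\pi in(1-2^j)\kappa}\,\lambda_n^q\,w_j(\lambda_n),
\qquad q\in\{1,-1,-2\}. \]
These functions are locally integrable on $\R\setminus2\pi\Z$.

\begin{prop}\label{second}
\begin{enumerate}\itemsep=-1pt
\item[\rm(i)] If $\gamma\ne0$ and $j\ge1$, then $S_j^1=0$.
\item[\rm(ii)] There is $c\in\R$ such that, if $\gamma=0$ or $j=0$, then
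\[ (\mu S_j^{-1}+2\gamma S_j^1)'=-\mu S_j^{-2}+\mu c\,\delta_{j0} \]
in the sense of distributions on $\R\setminus2^{-j}\pi\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_1\in\Lambda_j$ and $h_2=h_1+2^{j+1}$. If $j=0$, suppose that
$h_1,h_2\neq0$. Let $k,l\to\infty$ with $\kappa_k-2^j\kappa_l=h_1$, and put
$R=(\kappa_k+2^j\kappa_l)/2$. The pairs $(t_k,2^jt_l)$ and
$(t_{k+2^j},2^jt_{l-1})$ are of the form $(R_i+h_i^*/2,\,R_i-h_i^*/2)$, $i=1,2$.
By \eqref{nodes}, we have $R_i=R+o(1)$, $R_1-R_2=O(R^{-2})$ and
\[ h_i^*=h_i+\frac{\gamma(1-4^j)}R-\frac{\gamma(1+4^j)h_i}{2R^2}+o(R^{-2}). \]
Orthogonality means that $U(R_i,h_i^*)=0$ for $m=w_j$. Subtracting the two
expansions from Lemma \ref{curv}, we get
\begin{equation}\label{diff}
F_j(h_2^*)-F_j(h_1^*)+\frac\mu{2R^2}\bigl(\Phi_j(h_2)-\Phi_j(h_1)\bigr)=o(R^{-2}).
\end{equation}
Recall that $F_j\in C^1$, and that $F_j(h_i)=0$ by \eqref{Fzero}.

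In case (i), the terms of order $1/R$ give $F_j'(h_2)=F_j'(h_1)$. As $F_j'$
vanishes at infinity, it vanishes on $\Lambda_j$. So
$\int_\R\lambda e^{-ih\lambda}w_j\,d\lambda=0$ for $h\in\Lambda_j$, which is
equivalent to $S_j^1=0$.

In case (ii), \eqref{diff} shows that
$E_j(h)=\mu\Phi_j(h)-2\gamma hF_j'(h)$ takes the same value at $h_1$ and $h_2$.
Thus $E_j$ has period $2^{j+1}$ on $\Lambda_j$ if $j\ge1$. The function $E_0$ is
even and real, so on $\Z$ it is the sum of a $2$-periodic sequence and a real
multiple of $\delta_{h0}$.

Let $X$ be a test function on a component $L$ of $\R\setminus2^{-j}\pi\Z$.
Extend it by $X(\lambda+2\pi)=e^{-2\pi i(1-2^j)\kappa}X(\lambda)$, and expand it
as $X=\sum_{h\in\Lambda_j}x_he^{-ih\lambda}$. Since $X$ vanishes on
$2^{-j}\pi\Z$, the sequence $(x_h)$ annihilates all sequences of period
$2^{j+1}$. So $\sum x_hE_j(h)$ is zero for $j\ge1$, and it is a fixed real
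multiple of $\int_LX$ for $j=0$. On the other hand,
\[ \Phi_j(h)=\int_0^\infty\Bigl(\frac{h\sin h\lambda}\lambda
+\frac{\cos h\lambda-1}{\lambda^2}\Bigr)w_j\,d\lambda. \]
As $w_j$ is even and $\sum x_h=0$, it follows that
\begin{align*}
-2\sum_hx_hE_j(h)&=\int_\R\bigl(\mu(X/\lambda)'+2\gamma\lambda X'\bigr)w_j\,d\lambda\\
&=\int_L\bigl((\mu S_j^{-1}+2\gamma S_j^1)X'-\mu S_j^{-2}X\bigr)d\theta .
\end{align*}
This proves (ii).
\end{proof}

\section{Reduction to the Shannon wavelet}

We now show that $w=\chi_{[\pi,2\pi]}$ on $(0,\infty)$. We use the usual fibers
of a wavelet system and its dimension function; see \cite{RS} and
\cite[Ch.~7]{HW}. Statements about $\theta\in(0,\pi)$ are meant almost
everywhere, and functions of $\theta$ are replaced by continuous representatives
when these exist.

For $j\in\Z$ and $x\in2^j(\Z+\kappa)$ let
$v_{j,x}=(e^{-2\pi inx}g(2^j\lambda_n))_{n\in\Z}\in l^2(\Z)$. Put
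\[ v_j=v_{j,2^j\kappa}\quad(j\ge1),\qquad
f_{m,r}=2^{-m/2}\,v_{-m,\,2^{-m}(r+\kappa)}\quad(m\ge0,\ r\in\Z/2^m\Z). \]
These vectors form a tight frame of $l^2(\Z)$ with bound $1$. Indeed, the entry
$(n,n')$ of the frame operator is
$\sum\F\Psi(2^j\lambda_n)\ol{\F\Psi(2^j\lambda_{n'})}$, summed over those $j$
with $2^j(n-n')\in\Z$, and this equals $\delta_{nn'}$ by \eqref{GW}. The
$f_{m,r}$ have norm $1$, again by \eqref{GW}. They are therefore an orthonormal
basis of $V^\perp$, where $V=V(\theta)$ is the closed span of the $v_j$, and the
$v_j$ are a tight frame of $V$ with bound $1$. The projection $\Pi$ onto $V$ has
the diagonal entries
\[ \sigma_n=\sigma(\lambda_n),\qquad\text{where }
\sigma(\lambda)=\sum_{j\ge1}w(2^j\lambda). \]
Consequently
\begin{equation}\label{dim}
\int_0^\pi\dim V\,d\theta=\int_0^\infty\sigma\,d\lambda=\pi,\qquad
\int_0^\pi\sum_n|\lambda_n|\sigma_n\,d\theta=\frac13\int_0^\infty\lambda w\,d\lambda<\infty.
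\end{equation}

Let $P$ be multiplication by $\lambda_n$ on $l^2(\Z)$. All frame vectors lie in
the domain of $|P|^{1/2}$. For $m\ge0$ and $j\ge-m$, splitting $n$ into residue
classes modulo $2^m$ gives
\begin{equation}\label{entries}
\langle P^qv_{-m,x},v_{j,x'}\rangle=2^{mq}\sum_{\nu=0}^{2^m-1}
e^{-2\pi i\nu(x-x')}\,S^q_{j+m}\bigl(2^{-m}(\theta+2\pi\nu)\bigr).
\end{equation}

The first step of the next proof is an infinitesimal version of the fact that
translation invariance of the wavelet spaces forces minimally supported
frequency \cite{Web}.

\begin{prop}\label{caseone}
If $\gamma\neq0$, then $w=\chi_{[\pi,2\pi]}$ a.e.\ on $(0,\infty)$.
\end{prop}

\begin{proof}
Let $f=f_{0,0}$ and $p=p(\theta)=\langle Pf,f\rangle$. By Proposition
\ref{second}(i) and \eqref{entries}, the functional
$\xi\mapsto\langle(P-p)\xi,f\rangle$ vanishes on every frame vector. For
$M\ge1$, the space $V\oplus\operatorname{span}\{f_{m,r}:m<M\}$ has finite
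dimension, so the functional vanishes on it. This space is invariant under
multiplication by $e^{-2\pi in/2^M}$, which permutes the $f_{m,r}$ with
$m\ge M$. It therefore contains the restriction of $f$ to each residue class
modulo $2^M$. Hence
\[ \sum_{n'\equiv n\ (2^M)}(\lambda_{n'}-p)\,w(\lambda_{n'})=0 . \]
Letting $M\to\infty$, we get $(\lambda_n-p)w(\lambda_n)=0$ for every $n$. So $p$
is one of the $\lambda_n$, and $w$ is the indicator of
$E=\{|p(\theta)|:0<\theta<\pi\}$ on $(0,\infty)$. By \eqref{GW} we have
$\int_Ed\lambda/\lambda=\log2$.

Now $S_0^q=p^q$ and $|p|\ge\theta$. By Proposition \ref{second}(ii), the function
$Y=\mu/p+2\gamma p$ is continuous on $(0,\pi)$. In particular $p$ is locally
bounded. Any two of the curves $\mu/\lambda_n+2\gamma\lambda_n$ meet at most
twice. Thus $p-\theta$ is locally constant outside a discrete subset of
$(0,\pi)$.

Suppose that $p$ jumps at $\theta_0\in(0,\pi)$, with one-sided limits $p_\pm$.
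Then $|p_+|\ne|p_-|$. By \eqref{hankel} and \eqref{nodes}, the function
$k(\rho_k(\lambda)-\cos(\kappa_k\lambda-\beta))$ is bounded by
$C(\lambda+1/\lambda)$, and for each $\lambda$ it equals
$-(\gamma\lambda+\mu/(2\lambda))\sin(\kappa_k\lambda-\beta)+o(1)$. Fix $l\ge2$.
Since $\int_E\rho_k\rho_l\,d\lambda=0$ for $k>l$, dominated convergence and the
Riemann-Lebesgue lemma give
\[ \int_{-\pi}^\pi\rho_l(|p|)\,e^{i\phi}e^{ik\theta}\,d\theta
=2\int_E\rho_l(\lambda)\cos(\kappa_k\lambda-\beta)\,d\lambda=o(1/k)
\qquad(k\to+\infty). \]
Here $p$ is extended to an odd function, and $\phi=\kappa p-\beta\sgn p$. This
decay is preserved when $\rho_l(|p|)e^{i\phi}$ is multiplied by a smooth cutoff
at $\theta_0$. The product is piecewise smooth, so it can have no jump at
$\theta_0$. Therefore
\begin{equation}\label{match}
\rho_l(|p_+|)\,e^{i\phi_+}=\rho_l(|p_-|)\,e^{i\phi_-}\qquad(l\ge2).
\end{equation}
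By \eqref{hankel} and \eqref{nodes}, as $l\to\infty$,
\[ \rho_l(|p_\pm|)=\Bigl(1+\frac\mu{4\kappa_l^2p_\pm^2}\Bigr)
\cos\Bigl(l\theta_0+\phi_\pm+\frac{Y(\theta_0)}{2\kappa_l}\Bigr)+o(l^{-2}). \]
The cosines do not tend to zero, because $\theta_0\notin\pi\Z$. As $\rho_l$ is
real, \eqref{match} first gives $\phi_+-\phi_-\in\pi\Z$. Then its terms of order
$l^{-2}$ give $\mu(p_+^{-2}-p_-^{-2})=0$, a contradiction.

So $p-\theta$ is constant, and $E=[\pi i,\pi(i+1)]$ for an integer $i\ge0$.
From $\int_Ed\lambda/\lambda=\log2$ we get $i=1$.
\end{proof}

For $\gamma=0$ we turn Proposition \ref{second} into an operator Riccati
equation. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace norm and the
Hilbert-Schmidt norm. The regularized determinant
$\det_2(1-K)=\prod(1-k_i)e^{k_i}$, with $k_i$ the eigenvalues of $K$, is locally
Lipschitz for $\|\cdot\|_2$; see \cite[Ch.~9]{Sim}.

\begin{prop}\label{casetwo}
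If $\gamma=0$, then $w=\chi_{[\pi,2\pi]}$ a.e.\ on $(0,\infty)$.
\end{prop}

\begin{proof}
Let $A=P^{-1}$. This operator is Hilbert-Schmidt, its eigenvalues $1/\lambda_n$
are simple, $\|A\|=1/\theta$ and $A'=-A^2$. Let ${\cal H}$ be the $l^2$-space
over the pairs $(m,r)$. Define $\U:l^2(\Z)\to{\cal H}$ by
$\U\xi=(\langle\xi,f_{m,r}\rangle)$, so that $\U^*\U=1-\Pi$. Put
$B=\U A\U^*$ and $\eta_j=\U Av_j$. Let $Z$ be multiplication by $4^{-m}$ on
${\cal H}$, which has trace $2$. Proposition \ref{second}(ii) and
\eqref{entries} give, entry by entry,
\begin{equation}\label{riccati}
\begin{aligned}
B'&=-\U A^2\U^*+cZ&&\text{on }(0,\pi),\\
\eta_j'&=-\U A^2v_j&&\text{on }(0,\pi)\setminus2^{-j}\pi\Z.
\end{aligned}
\end{equation}
The right sides are locally bounded in trace norm and in ${\cal H}$,
respectively. So $B$ and $\eta_j$ are locally Lipschitz on these sets, the
increments of $B$ being measured in trace norm.

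\emph{Step 1: $\dim V=1$.} For $k=2,3$, the function
$\tau_k=\Tr A^k-\Tr B^k$ is locally Lipschitz, with
\[ \tau_k'=k\Tr(B^{k-1}\U A^2\U^*)-k\Tr A^{k+1}-kc\Tr(B^{k-1}Z). \]
Suppose that $V=\{0\}$ on a set of positive measure. On this set $\U$ is unitary
and $\tau_2=\tau_3=0$. So $\tau_3'=0$ almost everywhere on it, which gives
$c\Tr(B^2Z)=0$ and hence $c=0$. With
$K=A-(1-\Pi)A(1-\Pi)=\Pi A+A\Pi-\Pi A\Pi$, we then have on $(0,\pi)$
\[ \tau_2=\|K\|_2^2\ge\|A\Pi\|_2^2,\qquad
|\tau_2'|=2|\Tr(KA^2)|\le6\|A\|\,\|A\Pi\|_2^2\le6\tau_2/\theta. \]
Gronwall's lemma gives $\tau_2\equiv0$. So $\Pi=0$ a.e., contrary to
\eqref{dim}. Thus $\dim V\ge1$, and \eqref{dim} forces equality.

Let $\varphi$ be a unit vector in $V$, so that $|\varphi_n|^2=\sigma_n$. Put
$a=\langle A\varphi,\varphi\rangle$ and $\eta=\U A\varphi$. The unitary map
$W\xi=(\langle\xi,\varphi\rangle,\U\xi)$ onto $\C\oplus{\cal H}$ transforms $A$
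into
\[ \widetilde A=\begin{pmatrix}a&\eta^*\\ \eta&B\end{pmatrix}. \]

\emph{Step 2: $a$, $\|\eta\|^2$ and $\sigma_0$ are locally Lipschitz on
$(0,\pi)$.} Cramer's rule and finite rank approximation of $A$ give
\begin{equation}\label{cramer}
{\det}_2(1-\zeta B)={\det}_2(1-\zeta A)\,e^{-\zeta a}
\sum_n\frac{\sigma_n}{1-\zeta/\lambda_n}.
\end{equation}
For $\zeta=iy$ with $y$ real, the sum has positive real part. Take arguments,
continuously from $y=0$. With $\phi_y(x)=x-y^{-1}\arctan(yx)$, we find
\[ |\Tr\phi_y(A)-\Tr\phi_y(B)-a|\le\pi/(2y)\qquad(y>0). \]
Since $|\phi_y'|\le1$, the derivative of the difference of the traces is bounded
by $\|A'\|_1+\|B'\|_1$, uniformly in $y$. Letting $y\to\infty$ proves the claim
for $a$. For $\|\eta\|^2$ it follows from $\tau_2=a^2+2\|\eta\|^2$. For
$\sigma_0$, let $\zeta\to\theta$ in \eqref{cramer}. The result is
\[ {\det}_2(1-\theta B)=\sigma_0\,e^{1-\theta a}
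\prod_{n\ne0}(1-\theta/\lambda_n)e^{\theta/\lambda_n}, \]
and the product is a smooth function of $\theta$ without zeros.

\emph{Step 3: $\sigma_0'=0$ a.e.} Where $\eta=0$, the vector $\varphi$ is an
eigenvector of $A$. There $\sigma_0\in\{0,1\}$, so $\sigma_0'=0$ almost
everywhere on this set. Where $\eta\ne0$, some $\eta_j$ is nonzero. It therefore
suffices to consider a compact interval on which some $\eta_j$ is Lipschitz and
has no zeros.

On this interval choose $\varphi=v_j/\|v_j\|$. Then
$\eta=(\|\eta\|/\|\eta_j\|)\,\eta_j$ and $\|\eta\|\ge\|\eta_j\|$. By Step 2,
$\widetilde A$ is Lipschitz. By \eqref{riccati}, there are real functions
$\eps_1,\eps_2$ of $\theta$ with
\[ \widetilde A'=-\widetilde A^2+\widetilde Z,\qquad
\widetilde Z=\begin{pmatrix}\eps_1&\eps_2\eta^*\\ \eps_2\eta&cZ\end{pmatrix}. \]
Let $(e_n)$ be the standard basis of $l^2(\Z)$. The simple eigenvalue
$1/\lambda_n$ of $\widetilde A$ has eigenvector $We_n$ and derivative
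$-1/\lambda_n^2$. First order perturbation theory therefore gives
$\langle\widetilde ZWe_n,We_n\rangle=0$. Since
$\langle\eta,\U e_n\rangle=(1/\lambda_n-a)\varphi_n$, this reads
\begin{equation}\label{HF}
\bigl(\eps_1+2\eps_2(1/\lambda_n-a)\bigr)\sigma_n+cz_n=0,\qquad
z_n=\sum_{m\ge0}4^{-m}w(2^{-m}\lambda_n).
\end{equation}
We have $w\le1$ and $\sum_n2^{-m}w(2^{-m}\lambda_n)=1$, and at most $2^m/\pi+1$
indices $n$ satisfy $|\lambda_n|<2^m$. Hence
\[ \sum_n|\lambda_n|z_n\ge\sum_{m\ge0}(1-1/\pi-2^{-m})=\infty. \]
But $\sum|\lambda_n|\sigma_n<\infty$ by \eqref{dim}, so \eqref{HF} forces $c=0$.
As $\eta\neq0$, at least two of the $\sigma_n$ are nonzero, and therefore
$\eps_1=\eps_2=0$ as well. Thus $\widetilde A'=-\widetilde A^2$ commutes with
$\widetilde A$, and the eigenprojections of $\widetilde A$ are constant. The
upper left entry of the one belonging to $1/\lambda_0$ is $\sigma_0$. This
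completes Step 3.

We have shown that $\sigma$ is constant on $(0,\pi)$. By \eqref{GW},
$\sigma(2^{-m}\theta)\to1$ as $m\to\infty$, so the constant is $1$. Since
$\int_0^\infty\sigma=\pi$, it follows that $\sigma=\chi_{[0,\pi]}$ on
$(0,\infty)$. Finally $w(\lambda)=\sigma(\lambda/2)-\sigma(\lambda)$.
\end{proof}

\section{The special role of dimension three}

\begin{thm}\label{rigid}
Let $\alpha\ge0$. The space $L^2(H_\alpha)$ contains an orthogonal wavelet with
regular nodes if and only if $\alpha=1/2$.
\end{thm}

\begin{proof}
For $\alpha=1/2$ this is \cite[Theorem 5.3]{RR}; one may take
$\widehat\psi=\chi_{[1,2]}$ and $t_k=(k-\frac12)\pi$. Suppose that such a wavelet
exists for some $\alpha\neq1/2$, with nodes \eqref{nodes}. By Propositions
\ref{caseone} and \ref{casetwo}, the $\rho_k$ form a complete orthogonal system
in $L^2(\pi,2\pi)$.

By \eqref{wronski}, the Wronskian $\rho_k\rho_l'-\rho_k'\rho_l$ has the same
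value at $\pi$ and $2\pi$. For $b\in\{\pi,2\pi\}$, put $\phi_b=\kappa b-\beta$
and $c_b=\gamma b+\mu/(2b)$. For fixed $l$ and $k\to\infty$, \eqref{hankel} shows
that the value at $b$ is
\[ (-1)^{kb/\pi}\Bigl(\kappa_k\sin\phi_b\,\rho_l(b)
+\cos\phi_b\,\bigl(\rho_l'(b)+c_b\rho_l(b)\bigr)+o(1)\Bigr). \]
The sign alternates for $b=\pi$ and is constant for $b=2\pi$. Hence
$\sin\phi_b\,\rho_l(b)=0$ and $\cos\phi_b\,(\rho_l'(b)+c_b\rho_l(b))=0$ at both
endpoints. As $\rho_l$ has no double zeros, one of the following holds at each
endpoint:
\begin{itemize}\itemsep=-1pt
\item[(D)] $\cos\phi_b=0$, and $\rho_l(b)=0$ for all $l$;
\item[(R)] $\sin\phi_b=0$, and $\rho_l'(b)+c_b\rho_l(b)=0$ for all $l$.
\end{itemize}
In either case $\phi_b\in\frac\pi2\Z$. So
$\beta=\phi_{2\pi}-2\phi_\pi\in\frac\pi2\Z$, which means that
$\alpha+\frac12\in\Z$. Thus $\alpha\ge3/2$.

By completeness, the $t_k^2$ are all the eigenvalues of a regular
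Sturm-Liouville problem on $[\pi,2\pi]$ with these boundary conditions. The
classical eigenvalue asymptotics give $\kappa=-e/2$, where $e$ is the number of
endpoints of type (R). Let $\nu_k=\pi(k+\frac\alpha2-\frac14)+o(1)$ be the
positive zeros of $J_\alpha$.

If $\pi$ is of type (D), then the $\pi t_k$ are among these zeros, and so
$\pi t_k\ge\nu_k$. This gives $0\ge\kappa\ge\frac\alpha2-\frac14$.

If $\pi$ is of type (R), then the function
\[ \frac{xu'(x)}{u(x)}=\alpha+\frac12+\sum_{n\ge1}\frac{2x^2}{x^2-\nu_n^2} \]
takes the same value at all the points $\pi t_k$. It is strictly decreasing on
$[0,\nu_1)$ and between consecutive poles. Hence $\pi t_k>\nu_{k-1}$, and
$\kappa\ge\frac\alpha2-\frac54$. Since $\sin\phi_\pi=0$, we also have
$\kappa\in\frac\alpha2+\frac14+\Z$. This gives
$-\frac12\ge\kappa\ge\frac\alpha2-\frac34$.

In both cases $\alpha\le1/2$, a contradiction.
\end{proof}

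\begin{corollary}
Let $d\ge2$ and $d\ne3$, and let the nodes $t_k$ be an arithmetic progression, or
a constant multiple of the positive zeros of a Bessel function $J_\nu$,
$\nu\ge0$. Then there is no radial $\psi\in L^2(\R^d)$ for which the functions
$(T_{t_k}\psi)(2^jx)$ form an orthogonal basis of the radial subspace of
$L^2(\R^d)$.
\end{corollary}

As an example, we show that completeness cannot be dropped from this statement.
Let $d=5$, so that $u(x)=x^{-1}\sin x-\cos x$. Consider the problem
\[ -y''+2\lambda^{-2}y=t^2y,\qquad y'+y/\lambda=0\ \text{ at }\ \pi
\text{ and }2\pi . \]
The function $z=y'+y/\lambda$ satisfies $-z''=t^2z$ and vanishes at both
endpoints. Since $u'(x)+u(x)/x=\sin x$, the eigenfunctions are the $u_k$,
$k\in\N$, together with $1/\lambda$. So for $\widehat\psi=\chi_{[\pi,2\pi]}$ the
functions $D_{2^j}T_k\psi$ are orthogonal. Their orthogonal complement is spanned
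by the dyadic dilates of the single function with Hankel transform
$\lambda^{-3}\chi_{[\pi,2\pi]}$.

One question lies between Theorems \ref{exist} and \ref{rigid}. We do not know
whether, for some $d\ge2$ with $d\ne3$, there is an orthogonal wavelet whose nodes
have bounded gaps but are not regular.

\end{document}
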